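# ADM Worldvolume Dynamics Regained

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which relativistic extended objects can be described on the phase space of a spacelike embedding and its momentum. In any background, dimension and codimension, the regular first class scalar constraints that are ultralocal in the momentum correspond one to one, up to canonical shifts, to nondegenerate second-order variational equations for the worldvolume. We construct these constraints for all Lovelock branes, and prove that in Minkowski and (anti-)de Sitter spacetime there are no other invariant ones. In an arbitrary background, propagation along the worldvolume light cone leaves only the Dirac-Nambu-Goto [DNG] object, with a position-dependent tension and a minimal coupling to a form field.

---

The canonical mechanics of a brane is closely tied to the geometry of its configurations at fixed time. Capovilla, Guven and Rojas [1] used this geometry to describe a DNG object in an arbitrary background by its embedding functions and their momenta, subject to first class vector and scalar constraints. Curvature-dependent actions have since been treated on an enlarged phase space [2,3], and the Regge-Teitelboim model in a flat background has been treated on the original one (see *e.g.* [4,5]). On the lagrangian side, Lovelock terms are known to give second-order brane equations [6,7,8]. The resulting list has been studied systematically for hypersurfaces of flat space [9,10]. In higher codimension it was drawn from the boundary terms of Lovelock gravity, and matched with a classification in the small-field limit [7].

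In this note we ask for *all* the theories that the phase space of [1] can carry. The question is modelled on the derivation of general relativity from its constraint algebra by Hojman, Kuchař and Teitelboim [11]. We borrow their assumption of ultralocality in the momenta, and Kuchař's device of passing to the lagrangian [12]. We do not prescribe the structure functions, the number of spatial derivatives, or the behaviour under parity, and we do not assume that the constraint is polynomial. The results are the statements (I)–(IV) below. Of these, (II) extends the construction of [1], and (III) and (IV) are converses to it.

Let the brane $\Sigma$ have dimension $d\ge1$, and let the background $\{M,g_{\mu\nu}\}$ have dimension $d+q+1$, so that the timelike worldvolume $w$ has codimension $q\ge1$. Otherwise we keep the notation of [1]. The embedding $X^\mu(u^A)$ has tangents $\epsilon_A$ and induced metric $h_{AB}$. The future unit normal to $\Sigma$ within $w$ is $\eta$, and $n^i$ ($i=1,\dots,q$) are orthonormal normals to $w$. The velocity and the extrinsic curvatures of $\Sigma$ are

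$$\dot X=N\eta+N^A\epsilon_A,\qquad k_{AB}=-g(\eta,D_A\epsilon_B),\qquad L_{AB}{}^i=-g(n^i,D_A\epsilon_B). \tag{1}$$

The worldvolume has tangents $e_a$ ($a=0,\dots,d$), metric $\gamma_{ab}$ and extrinsic curvature $K_{ab}{}^i=-g(n^i,D_ae_b)$, with trace $K^i$.

On the phase space $\{X^\mu,P_\mu\}$ we impose the vector constraint ${\cal C}_A=P_\mu\epsilon^\mu{}_A=0$ and one scalar constraint ${\cal C}_0=0$. Square brackets denote smearing over $\Sigma$. We call ${\cal C}_0$ *admissible* if it has the following properties.

(a) It is a smooth scalar density built from $X$, finitely many spatial derivatives of $X$, and the undifferentiated $P$. The direction of motion $\partial{\cal C}_0/\partial P_\mu$ spans with the $\epsilon_A$ a timelike $(d+1)$-plane, and so defines $\eta$.

(b) It is regular: at fixed embedding, the map from the solutions $P$ of the constraints to $\eta$ is a local diffeomorphism.

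(c) The constraints are first class.

The DNG constraint of [1], ${\cal C}_0=P^2+\mu^2h$, is admissible. We call two constraints *equivalent* if their constraint surfaces are related by a canonical shift

$$P_\mu\to P_\mu+\delta G/\delta X^\mu, \tag{2}$$

where $G[X]$ is a local reparametrization invariant functional. All our statements are local. They hold near a point of a given $\Sigma$, and near given values of $\eta$ and of the derivatives of $X$ there. Variations have compact support.

We begin by solving the vector constraint. Choose spacetime coordinates $(x^a,y^i)$ in which $w$ is a graph $y^i(x^a)$, and take $u^A=x^A$. The remaining configuration variables are $Y^\alpha=(\tau,Y^i)$, the values of $x^0$ and $y^i$ on $\Sigma$. They are canonically conjugate to $P_\alpha=(P_0,P_i)$. By (a), the scalar constraint can be solved for $P_0$,

$${\cal C}=P_0+H(x^A,Y,\partial Y,\dots;P_i)=0 .$$

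By (b), the relation $v^i=\partial H/\partial P_i$ can be inverted. We can therefore define

$${\cal L}=\dot\tau\,\ell,\qquad \ell=P_iv^i-H,\qquad v^i=\dot Y^i/\dot\tau, \tag{3}$$

where $\ell$ is regarded as a function of the undifferentiated $v$ and of $Y$ and its spatial derivatives. Conversely, any such $\ell$ with invertible hessian in $v$ defines a constraint satisfying (a) and (b). The action $S=\int{\cal L}$ equals $\int P_\mu\dot X^\mu$, with $P$ the momentum that (b) assigns to the direction of motion. Thus it does not depend on the coordinates.

Consider any history with $\dot\tau>0$, not necessarily a solution, and put $P_\alpha=\partial{\cal L}/\partial\dot Y^\alpha$. The Euler-Lagrange expressions of (3) are

$${\cal E}_\alpha=-\dot P_\alpha-\frac{\delta{\cal C}[\dot\tau]}{\delta Y^\alpha},$$

with $\dot\tau$ held fixed as a smearing function. Write $V^\alpha=\partial{\cal C}/\partial P_\alpha=\dot Y^\alpha/\dot\tau$. For a time-independent $\lambda$, the quantity ${\cal C}[\lambda]$ vanishes along the history, and its time derivative gives

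$$\int_\Sigma\lambda V^\alpha\dot P_\alpha=-\int_\Sigma\dot\tau V^\alpha\frac{\delta{\cal C}[\lambda]}{\delta Y^\alpha}.$$

Combining the two equations, we find

$$\{{\cal C}[\lambda],{\cal C}[\dot\tau]\}=\int_\Sigma\lambda\,V^\alpha{\cal E}_\alpha . \tag{4}$$

Every point of the constraint surface and every positive $\dot\tau$ arise from some history. Hence (c) holds if and only if $\dot Y^\alpha{\cal E}_\alpha$ vanishes identically.

Suppose that it does, and set $E_i={\cal E}_i/\dot\tau$. A history consists of a graph $y^i(x^a)$ and a foliation $\tau(t,x^A)$ of it. The first variation becomes

$$\delta S=\int dt\,d^dx\;\dot\tau\,E_i\,(\delta Y^i-v^i\delta\tau)=\int d^{d+1}x\;E_i\,\delta y^i, \tag{5}$$

where $\delta y^i$ is taken at fixed $x^a$. The derivative of $S$ with respect to the foliation thus vanishes identically. Since variations commute, $E_i$ is independent of the foliation. It is a function of $x^a$, $y^i$ and the derivatives $y^i_a,y^i_{ab},\dots$ alone.

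This bounds its order. If $E_i$ had order $m\ge3$, its symbol of order $m$, evaluated on the covector $dt$, would be the coefficient of $\partial_t^mY^j$ in $E_i$. That coefficient is zero, because ${\cal L}$ contains only first time derivatives. As we tilt and relabel the foliation at fixed $w$, the covector $dt$ fills an open set. The symbol is a polynomial in it, so it vanishes identically, a contradiction. Therefore $E_i$ is of second order, however many derivatives ${\cal C}_0$ contains. We write

$$E_{ij}^{ab}=\frac{\partial E_i}{\partial y^j_{ab}},\qquad \sigma_{ij}(\zeta)=E_{ij}^{ab}\zeta_a\zeta_b ,$$

with $E^{ab}_{ij}$ symmetric in $a,b$. For the conormal $\zeta=dx^0-\partial_A\tau\,dx^A$ of $\Sigma$ in $w$, comparison of the acceleration terms gives $\sigma_{ij}(\zeta)=-\partial^2\ell/\partial v^i\partial v^j$, which is invertible. We call a second-order $E_i$ with this property *nondegenerate*.

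Next we record what it means for a second-order $E_i$ to be variational. Its linearization is formally self-adjoint (see *e.g.* [13]). With $d_a$ the total derivative, this gives

$$E^{ab}_{ij}=E^{ab}_{ji}, \tag{6}$$

$$\frac{\partial E_i}{\partial y^j_a}+\frac{\partial E_j}{\partial y^i_a}=2\,d_bE^{ab}_{ij}, \tag{7}$$

$$\frac{\partial E_i}{\partial y^j}-\frac{\partial E_j}{\partial y^i}=\frac12\,d_a\Big(\frac{\partial E_i}{\partial y^j_a}-\frac{\partial E_j}{\partial y^i_a}\Big). \tag{8}$$

Let $E_{i_0i_1\cdots i_r}^{a_1b_1,\dots,a_rb_r}$ be the $r$-th derivative of $E_{i_0}$ with respect to the second derivatives. By (6) it is symmetric under the exchange of $i_0$ with any other lower index. It is therefore totally symmetric in its lower indices, and separately symmetric under permutations of the upper pairs. Third derivatives occur only on the right of (7), so

$$E^{ab,cd}_{ijk}\,\zeta_b\zeta_c\zeta_d=0\quad\text{for all }\zeta . \tag{9}$$

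Suppressing the other indices and not summing over $b$, this implies $2E^{ab,cb}=-E^{ac,bb}$ and $E^{ab,bb}=0$. A component in which some upper index value occurs three times must then vanish. It follows that $E_i$ is a polynomial of degree at most $d+1$ in the second derivatives. These facts go back to Anderson and Duchamp [14] (see also [15]), and the index argument is Lovelock's [16].

We now reverse the construction. Let a nondegenerate second-order Euler-Lagrange expression $E_i$ be given. By (5), ${\cal E}_i=\dot\tau E_i$ and ${\cal E}_0=-\dot Y^iE_i$ are variational for the fields $Y^\alpha(t,x^A)$. We must derive them from a lagrangian of the form (3).

Put $W_{ij}=-\sigma_{ij}(\zeta)$, with $\zeta$ the conormal above. By (9), $W_{ij}$ is unchanged when $\zeta_{(a}\chi^k_{b)}$ is added to $y^k_{ab}$, for any $\chi$. So it involves $y^k_{ab}$ only through the components tangent to $\Sigma$, which are $\partial_A\partial_BY^k-v^k\partial_A\partial_B\tau$. In particular it contains no derivatives of $v$. The accelerations enter $y^k_{ab}$ only through $\zeta_a\zeta_b\,\dot v^k/\dot\tau$, so

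$${\cal E}_i=-W_{ij}\dot v^j+\cdots,\qquad {\cal E}_0=v^iW_{ij}\dot v^j+\cdots, \tag{10}$$

where the omitted terms are free of $\ddot Y$. Apply (8) to ${\cal E}_\alpha$. The coefficient of $\partial_t^3Y^k$ gives $\partial W_{ik}/\partial v^j=\partial W_{jk}/\partial v^i$. Hence $W_{ij}=\partial^2\ell_0/\partial v^i\partial v^j$ for some function $\ell_0$ of the same arguments, and the lagrangian $\dot\tau\ell_0$ reproduces the terms displayed in (10).

Let $R_\alpha$ be ${\cal E}_\alpha$ minus the Euler-Lagrange expression of $\dot\tau\ell_0$. It is variational and contains no second time derivatives. Its linearization has the form $\Omega\,\partial_t+\Theta$, where $\Omega$ and $\Theta$ are spatial differential operators. Self-adjointness requires $\Omega^\dagger=-\Omega$ and $\dot\Omega=\Theta-\Theta^\dagger$. As $\Theta$ is free of accelerations, the coefficients of $\Omega$ are free of velocities. Moreover, $R_\alpha$ is homogeneous of degree one under a constant rescaling of the velocities. Thus $R=\Omega[Y]\dot Y$.

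The homotopy formula [13], based at the static reference configuration $\bar Y$, provides the lagrangian

$$\int_0^1ds\;(Y-\bar Y)^\alpha\,R_\alpha[\bar Y+s(Y-\bar Y)]$$

for $R_\alpha$. This is linear in $\dot Y$ and its spatial derivatives. A spatial integration by parts brings it to the form $J_\alpha[Y]\dot Y^\alpha$. Then $\ell=\ell_0+J_0+J_iv^i$ is of the required type, with invertible hessian $W_{ij}$. The corresponding constraint is first class by (4).

It remains to compare two admissible constraints with the same $E_i$. Their functions $\ell$ have the same hessian, so their lagrangians differ by a term $J_\alpha[Y]\dot Y^\alpha$ with vanishing Euler-Lagrange expression. This says that the linearization of $J_\alpha$ is self-adjoint. The homotopy formula then gives $J_\alpha=\delta G/\delta Y^\alpha$, and the momenta differ by (2). Conversely, (2) changes the lagrangian only by $dG/dt$. We have shown:

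**(I)** *In any background, and for all $d,q\ge1$, the map ${\cal C}_0\mapsto E_i$ is a bijection between equivalence classes of admissible constraints and nondegenerate second-order Euler-Lagrange expressions for the worldvolume.*

The form of the constraint algebra follows as well. Rescale ${\cal C}_0$ and add multiples of ${\cal C}_A$ so that $\partial{\cal C}_0/\partial P_\mu=\eta^\mu$ on the constraint surface. By (c), $\{{\cal C}_0[N],{\cal C}_0[N']\}={\cal C}_0[\rho]+{\cal C}_A[\rho^A]$ for some field-dependent $\rho,\rho^A$. Take the bracket of $X$ with both sides. On the constraint surface the Jacobi identity gives

$$\rho\,\eta+\rho^A\epsilon_A=N\,\delta_{N'}\eta-N'\,\delta_N\eta ,$$

where $\delta_N$ is the covariant change generated by ${\cal C}_0[N]$. Preservation of $g(\eta,\eta)=-1$ and $g(\eta,\epsilon_A)=0$ implies $g(\eta,\delta_N\eta)=0$ and $g(\epsilon_A,\delta_N\eta)=\partial_AN$. Up to terms quadratic in the constraints, we therefore have

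$$\{{\cal C}_0[N],{\cal C}_0[N']\}={\cal C}_A\big[h^{AB}(N\partial_BN'-N'\partial_BN)\big]. \tag{11}$$

This is the hypersurface deformation algebra [17].

We turn to examples. With ${\cal R}$ the curvature of $\gamma_{ab}$, the Lovelock actions are

$$S=\sum_{2p\le d}\frac{c_p}{2^p}\int\sqrt{-\gamma}\;\delta^{a_1\cdots a_{2p}}_{b_1\cdots b_{2p}}\,{\cal R}^{b_1b_2}{}_{a_1a_2}\cdots{\cal R}^{b_{2p-1}b_{2p}}{}_{a_{2p-1}a_{2p}} . \tag{12}$$

Their variation is $\frac12\int\sqrt{-\gamma}\,T^{ab}\delta\gamma_{ab}$, where [16]

$$T^a{}_b=\sum_{2p\le d}\frac{c_p}{2^p}\,\delta^{a\,a_1\cdots a_{2p}}_{b\,b_1\cdots b_{2p}}\,{\cal R}^{b_1b_2}{}_{a_1a_2}\cdots{\cal R}^{b_{2p-1}b_{2p}}{}_{a_{2p-1}a_{2p}} .$$

A deformation $\phi_in^i$ has $\delta\gamma_{ab}=2\phi_iK_{ab}{}^i$. In orthonormal components, then,

$$E^i=T^{ab}K_{ab}{}^i . \tag{13}$$

This is of second order in any background, by the Gauss equation.

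Let $\Phi=-T^{ab}\eta_a\eta_b$. It is the scalar in (12) with all indices restricted to $\Sigma$, where ${\cal R}_{ABCD}=R_{ABCD}(h)+k_{AC}k_{BD}-k_{AD}k_{BC}$. Denote by $\Phi_{2m}$ its part of degree $2m$ in $k_{AB}$. The first-order form of Lovelock gravity, due to Teitelboim and Zanelli [18] (see eq. (2.18) of [19]), states that the integrand of (12) equals $N\sqrt h\,F$ up to a divergence, with

$$F=\sum_m\frac{\Phi_{2m}}{1-2m}. \tag{14}$$

For a brane, (1) shows that $N$, $\eta$ and $k_{AB}$ are algebraic in $\dot X$. Thus $N\sqrt hF$ is already of the form (3).

Write $F^{AB}$ and $F^{AB,CD}$ for the derivatives of $F$ with respect to $k_{AB}$. We have $\partial N/\partial\dot X^\mu=-\eta_\mu$ and $N\,\partial k_{AB}/\partial\dot X^\mu=L_{AB}{}^i\,n_{\mu i}$. The momentum is therefore

$$P_\mu=\sqrt h\,\big(-F\,\eta_\mu+F^{AB}L_{AB}{}^i\,n_{\mu i}\big). \tag{15}$$

Its tangential components give ${\cal C}_A=0$. Its components along $n^i$ say that $P_\mu\eta^\mu-\sqrt hF$ is stationary as $\eta$ ranges over the future unit normals of $\Sigma$. Its component along $\eta$ says that the stationary value vanishes:

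$${\cal C}_0=\mathop{\rm stat}_{\eta}\,\big[P_\mu\eta^\mu-\sqrt h\,F\big]=0 . \tag{16}$$

Since $F-k_{AB}F^{AB}=\Phi$, the hessian at the stationary point is $\sqrt h$ times

$$Q^{ij}=\Phi\,\delta^{ij}-F^{AB,CD}L_{AB}{}^iL_{CD}{}^j . \tag{17}$$

Where $Q$ is invertible, (16) defines a smooth regular constraint with $\partial{\cal C}_0/\partial P_\mu=\eta^\mu$. It is first class by (4), because (12) is reparametrization invariant. Hence:

**(II)** *In any background and codimension, and wherever $\det Q\ne0$, every Lovelock brane has the hamiltonian ${\cal C}_0[N]+{\cal C}_A[N^A]$ on the DNG phase space, with the admissible constraint (16) and the algebra (11).*

The curvature of the background does not appear explicitly in these formulas. For $F=-\mu$ we recover the momentum $\mu\sqrt h\,\eta_\mu$ of [1], and $F=R(h)+k_{AB}k^{AB}-(k^A{}_A)^2$ gives the Regge-Teitelboim model.

We now let the background have constant sectional curvature $c$. For $q=1$ there are further second-order theories. Let $s_r$ be the $r$-th elementary symmetric function of the eigenvalues of $K^a{}_b$, and let ${\rm Vol}$ be the integral over $w$ of a potential for the spacetime volume form. Consider

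$$S=b\,{\rm Vol}+\sum_{r=0}^{d}b_r\int\sqrt{-\gamma}\;s_r . \tag{18}$$

Under a deformation $\phi n$ one has $\delta K^a{}_b=-\nabla^a\nabla_b\phi-\phi\,(K^a{}_eK^e{}_b+c\,\delta^a_b)$. The tensor $\partial s_r/\partial K_{ab}$ is divergence-free by the Codazzi equation. This yields Reilly's formula [20],

$$E=b+\sum_{r=0}^db_r\big[(r+1)s_{r+1}-c\,(d+2-r)s_{r-1}\big],\qquad s_{-1}=0 . \tag{19}$$

To see that nothing else can occur, suppose that the isometries near the identity map an admissible constraint to equivalent ones. We call such a constraint *invariant*. This definition allows for terms such as ${\rm Vol}$, which are invariant only up to a boundary term. By (I), $E_i$ is then invariant.

At a point of $w$, use Riemann normal coordinates with $y^i_a=0$, so that $K_{ab}{}^i=-y^i_{ab}$. The isometries act transitively on orthonormal frames. Therefore $E_i$ is the same polynomial in $K_{ab}{}^j$ at all points, and it is equivariant under $so(1,d)\oplus so(q)$. These polynomial identities extend from an open set to all $K_{ab}{}^j$, and they hold separately for the homogeneous part $E^{(r)}_i$ of each degree $r\le d+1$.

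For a unit vector $\nu^i$ and a symmetric matrix $\kappa_{ab}$, define

$$f_r(\kappa)=\nu^iE_i^{(r)}(\nu\otimes\kappa).$$

The coefficient tensor of $E^{(r)}$ is symmetric separately in its normal indices and in its tangential pairs. By polarization, the functions $f_r$ for all $\nu$ determine $E^{(r)}$.

Each $f_r$ is a Lorentz invariant polynomial. The matrices that can be diagonalized by a Lorentz transformation contain an open set, so $f_r$ is fixed by its values on $\kappa^a{}_b={\rm diag}(\kappa_0,\dots,\kappa_d)$. It is symmetric in these eigenvalues, since the invariance extends to $SO(d+1,\mathbb C)$, which permutes them. By (9) it has degree at most one in each of them. Hence $f_r$ is a multiple of $s_r$.

For $q=1$ this says that $E$ is a combination of $s_0,\dots,s_{d+1}$. Each such combination is of the form (19) for exactly one choice of the couplings.

For $q\ge2$, the group $SO(q)$ is transitive on unit vectors, so $f_r$ does not depend on $\nu$. But $\nu\to-\nu$ multiplies $f_r$ by $(-1)^{r+1}$, so $r$ must be odd. (The same mechanism removes half of the multi-field galileons in [7].) There is then at most one $E^{(2p+1)}$, up to a factor, for each $p$ with $2p\le d$. By the Gauss equation, the $p$-th term of (13) has degree $2p+1$, and its leading part has $f_{2p+1}=(2p+1)!\,c_p\,s_{2p+1}$. Subtracting these terms in order of decreasing degree reduces $E_i$ to zero.

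Conversely, (13) and (19) are invariant. They are also nondegenerate somewhere, unless they are constant. To see this, put $f=\sum_rf_r$ and take $K=\nu\otimes\kappa$ with $\kappa$ diagonal. Then $E_i=\nu_if$, and $\nu$ is an eigenvector of the symbol,

$$\sigma_{ij}(\zeta)\,\nu^j=\Big(\frac{\partial f}{\partial\kappa_0}\,\zeta_0^2-\sum_A\frac{\partial f}{\partial\kappa_A}\,\zeta_A^2\Big)\nu_i . \tag{20}$$

On vectors orthogonal to $\nu$, which exist only for $q\ge2$, the symbol acts as $-T^{ab}\zeta_a\zeta_b$. For $\zeta=dx^0$ both eigenvalues are nonzero polynomials in $\kappa$. Together with (I), this proves:

**(III)** *In Minkowski, de Sitter or anti-de Sitter spacetime, an admissible constraint is invariant if and only if it is equivalent to that of the action (12) when $q\ge2$, or of the action (18) when $q=1$. The couplings are uniquely determined, and all values occur except those for which $E_i$ is constant.*

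There are thus $\lfloor d/2\rfloor+1$ couplings for $q\ge2$, and $d+2$ for $q=1$. In four or more spacetime dimensions the only such string is the DNG string. For $d=2,3$ and $q\ge2$, only the Regge-Teitelboim term can be added to the tension.

The classification of $E_i$ did not use nondegeneracy. It therefore also gives a Lovelock theorem for branes in these backgrounds. A local reparametrization invariant action of any order, whose Euler-Lagrange expression is of second order and isometry invariant, agrees with (12) or (18) up to a null lagrangian.

We return to an arbitrary background, assume no symmetry, and ask what distinguishes the DNG object. Its characteristic property is that all $q$ polarizations travel along the light cone of $\gamma_{ab}$. Accordingly, we call an admissible constraint *luminal* if

$$\sigma_{ij}(\zeta)=0\quad\text{whenever}\quad\gamma^{ab}\zeta_a\zeta_b=0\ \text{ and }\ E_k=0 .$$

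This condition is imposed only on shell. It means that $E^{ab}_{ij}=B_{ij}\gamma^{ab}$ there, and $B_{ij}$ is invertible by nondegeneracy.

Fix $x^a$, $y^i$ and $y^i_a$. The tangent space to the shell $E_i=0$ is everywhere given by $\gamma^{ab}\delta y^i_{ab}=0$. The shell is therefore a piece of an affine space $\gamma^{ab}y^i_{ab}+z^i=0$. For null $\zeta$, the direction $\delta y^k_{cd}=\nu^k\zeta_c\zeta_d$ is tangent to it, and differentiation along this direction gives

$$E^{ab,cd}_{ijk}\,\nu^k\zeta_c\zeta_d=\delta B_{ij}\,\gamma^{ab}.$$

Contracting with $\zeta_b$ and using (9), we obtain $\delta B_{ij}=0$. The squares of null covectors span the traceless symmetric tensors, so $B_{ij}$ is constant along the shell. Again by (9), $E_i$ is affine in the $y^j_{00}$. It follows that, also off shell,

$$E_i=B_{ij}\,(\gamma^{ab}y^j_{ab}+z^j), \tag{21}$$

where $B_{ij}$ and $z^j$ contain at most first derivatives.

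Insert (21) in (7), at a point where the coordinates are normal and $y^i_a=0$. There $\partial\gamma^{ab}/\partial y^k_c=0$. Evaluate the terms linear in second derivatives on $y^k_{bc}=\nu^k\zeta_b\zeta_c$ with $\zeta$ null. The left side vanishes, and we are left with

$$2\,\zeta^a\,\nu^k\zeta_c\,\frac{\partial B_{ij}}{\partial y^k_c}=0 .$$

Null covectors span, so $\partial B_{ij}/\partial y^k_c=0$ at this point.

In orthonormal components, (21) reads $E_i=-\mu_{ij}K^j+\cdots$. Here $\mu_{ij}$ is a symmetric form on the normal space, depending on the spacetime point and on the tangent plane of $w$. The coordinate components are $B_{ij}=\sqrt{-\gamma}\,\mu(\partial_i^\perp,\partial_j^\perp)$, where $\perp$ denotes normal projection. When the plane is tilted away from $y^i_a=0$, the factor $\sqrt{-\gamma}$ is stationary and the first-order change of $\partial_i^\perp$ is tangential. Since the coordinates can be adapted to any plane, we have shown that $\mu_{ij}$ is covariantly constant under tilts, for the connection defined by normal projection.

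Consider the tilts that keep $\Sigma$ fixed. Then $\eta$ ranges over an open set of a $q$-dimensional hyperbolic space. Its tangent space is spanned by the $n^i$, and the connection is its Levi-Civita connection. By the Ricci identity, a parallel symmetric tensor on hyperbolic space is a multiple of the metric. Thus $\mu_{ij}=\mu\,\delta_{ij}$. Constancy under all tilts makes $\mu$ a nonvanishing function of the spacetime point alone.

Now subtract from $E_i$ the Euler-Lagrange expression of $-\int\mu\sqrt{-\gamma}$. The remainder $Z_i$ is variational and of first order. Such expressions are known to come from closed forms [21], and the argument is short. By (7), $\partial Z_i/\partial y^j_a$ is antisymmetric in $i,j$. All higher derivatives with respect to the $y^j_a$ are then totally antisymmetric in the normal indices, and hence in the tangential ones. This means that

$$Z_i={\cal F}(\partial_i,e_0,\dots,e_d),\qquad e_a=\partial_a+y^j_a\partial_j ,$$

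for a spacetime $(d+2)$-form ${\cal F}$. The first variation is $\int_w\iota_{\delta X}{\cal F}$. Symmetry of the second variation requires $\int_w\iota_{\delta'X}\iota_{\delta X}\,d{\cal F}=0$ for all pairs of variations. So $d{\cal F}$ vanishes on an open set of $(d+3)$-planes, and therefore identically; for $q=1$ this is automatic. Locally ${\cal F}=d{\cal A}$, and the action is

$$S=-\int\mu(X)\sqrt{-\gamma}+\int{\cal A}.$$

Its symbol is proportional to $\gamma^{ab}\zeta_a\zeta_b$, so it is indeed luminal. Its momentum is $\mu\sqrt h\,\eta_\mu+{\cal A}_\mu$, with ${\cal A}_\mu={\cal A}(\partial_\mu,\epsilon_1,\dots,\epsilon_d)$. Using (I) once more, we conclude:

**(IV)** *In an arbitrary background, an admissible constraint is luminal if and only if it is equivalent to one sheet of*

$$g^{\mu\nu}(P_\mu-{\cal A}_\mu)(P_\nu-{\cal A}_\nu)+\mu(X)^2\,h=0, \tag{22}$$

*for a nonvanishing spacetime function $\mu$ and a spacetime $(d+1)$-form ${\cal A}$.*

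For the invariant theories of (III) a weaker requirement suffices. Suppose that the totally geodesic brane is a nondegenerate solution, so that $f=a_1s_1+a_2s_2+\cdots$ with $a_1\ne0$. By the Cauchy-Kovalevskaya theorem, every small diagonal $\kappa$ with $f(\kappa)=0$ occurs at a point of a local solution. According to (20), the squared speed of the polarization $\nu$ along the $A$-th axis is the ratio of $\partial f/\partial\kappa_A$ to $\partial f/\partial\kappa_0$. Exchanging $\kappa_0$ with $\kappa_A$ preserves $f=0$ and inverts this ratio.

If no speed exceeds one, all these derivatives must therefore agree on $f=0$ near the origin. The zero set is then the plane $s_1=0$, so $s_1$ divides $f$. As $f$ has degree at most one in each eigenvalue, $f=a_1s_1$. Thus *each of these theories other than DNG has superluminal characteristics at arbitrarily small extrinsic curvature*. For spherical solutions in codimension one, superluminality was found in [22].

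A few remarks on the hypotheses are in order. Ultralocality cannot simply be omitted. In Minkowski spacetime, and for constant $l$, the map $X\to X+l\,P/\sqrt{-P^2}$, $P\to P$ is canonical, and it commutes with isometries and reparametrizations. It turns the DNG constraint into an invariant first class constraint containing derivatives of $P$. Regularity cannot be omitted from (I) either. The constraint with $H=P_1\,(\partial/\partial x^1)^mY^2$, where $P_1$ is conjugate to $Y^1$, is first class for every $m$.

In codimension one, however, invariance forces regularity on a dense open set. Suppose instead that $\partial^2H/\partial P_1^2=0$ on an open set. Then $v$ depends only on $Y$ and its spatial derivatives, up to some order $m$. The bracket $\{{\cal C}[\lambda],{\cal C}[\lambda']\}$ does not contain $P_0$, so by (c) it vanishes identically. The flows $\delta_\lambda\tau=\lambda$, $\delta_\lambda Y^1=\lambda v$ therefore commute. Consequently, with $I$ a spatial multi-index,

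$$\delta_\lambda v=\sum_{|I|\le m}\Big[\frac{\partial v}{\partial\tau_I}\,\partial_I\lambda+\frac{\partial v}{\partial Y^1_I}\,\partial_I(\lambda v)\Big]$$

contains no derivatives of $\lambda$.

Let $m\ge2$, and put $\psi(\xi)=\sum_{|I|=m}\xi^I\,\partial v/\partial Y^1_I$. In the coefficient of $\partial_A\lambda$, the derivatives of $Y^1$ of order $2m-1$ give $\psi\,\partial\psi/\partial\xi_A=0$, so $\psi=0$. The coefficients of $\partial_I\lambda$ with $|I|=m$ then give $\partial v/\partial\tau_I=0$. Hence we may take $m\le1$, and $\eta$ is determined by the position and tangent plane of $\Sigma$. A boost normal to $\Sigma$ preserves these data and moves $\eta$, which contradicts invariance. For $q\ge2$ we have not decided whether irregular invariant constraints satisfying (a) and (c) exist.

Within the class considered, the parallel with canonical general relativity drawn in [1] extends to a uniqueness theorem. Closure of the constraints makes the brane equations second order. Maximal symmetry of the background then leaves the Lovelock family, while propagation on the worldvolume light cone leaves the DNG object in any background. A natural next step is to include worldvolume fields, as needed for superconducting membranes and Born-Infeld branes.
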